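\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[margin=1.1in]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\H{{\mathcal H}}
\def\R{\mathbb{R}}
\def\M{\mathbb{M}}
\def\t{{\mathsf t}}
\def\E{{\mathsf E}}
\def\h{{\mathsf h}}
\def\DD{{\mathsf D}}
\def\rr{{\mathsf r}}

\title[Sharp threshold for the MGT-Fourier model]
{The sharp stability threshold\\ of the supercritical MGT-Fourier model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the system
$$
\begin{cases}
u_{ttt}+\alpha u_{tt}-\beta\Delta u_t-\gamma\Delta u=-\eta\Delta\theta\\
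\theta_t-\kappa\Delta\theta=\eta\Delta u_{tt}+\alpha\eta\Delta u_t
\end{cases}
$$
when $\mu=\gamma-\alpha\beta\geq0$, so that the Moore-Gibson-Thompson equation does not dissipate on its own.
Conti, Liverani and Pata proved that a large coupling constant $\eta$ yields exponential stability.
We find the exact threshold in closed form. Above it the energy decays exponentially,
at the threshold the solutions are asymptotically periodic, and below it there is exponential blow up.
We also identify the decay rate, and we prove that for $\mu>0$ exactly one value of $|\eta|$ maximizes it.
The characterization of exponential stability extends to arbitrary powers of the Laplacian
in the elastic and coupling terms.
\end{abstract}

\maketitle

\section{Preamble: The MGT Equation}

\noindent
Let $\Omega\subset\R^N$ be a smooth bounded domain, and let $\alpha,\beta,\gamma>0$.
The Moore-Gibson-Thompson (MGT) equation
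\begin{equation}
\label{MGT}
u_{ttt}+\alpha u_{tt}-\beta\Delta u_t-\gamma\Delta u=0,
\end{equation}
taken here with the Dirichlet boundary condition, describes sound in a relaxing fluid,
as well as the vibrations of a standard linear solid.
It is well posed for all values of the parameters, and its longtime behavior is decided by the sign of
$$\mu=\gamma-\alpha\beta$$
(see \cite{DP,KLM,MDT}). The energy decays exponentially in the \emph{subcritical} regime $\mu<0$.
An equivalent energy is conserved in the \emph{critical} regime $\mu=0$.
In the \emph{supercritical} regime $\mu>0$, every Fourier mode carries an oscillation of exponentially
growing amplitude.

\section{Introduction}

\subsection{The MGT-Fourier model}
One may try to control these oscillations by letting \eqref{MGT} exchange energy with the heat equation.
This leads to the system
\begin{equation}
\label{concrete}
\begin{cases}
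u_{ttt}+\alpha u_{tt}-\beta\Delta u_t-\gamma\Delta u=-\eta\Delta\theta,\\
\theta_t-\kappa\Delta\theta=\eta\Delta u_{tt}+\alpha\eta\Delta u_t,
\end{cases}
\end{equation}
with $u=\theta=0$ on $\partial\Omega$, thermal conductivity $\kappa>0$ and coupling constant $\eta\neq0$.
For $\mu<0$ it is exponentially stable whatever $\eta$ is \cite{BUR}.
Still for $\mu<0$, the plate version, with $\Delta^2$ in place of $-\Delta$ in \eqref{MGT}, is studied in \cite{CPPQ},
the intermediate powers in \cite{DP2}, and fractional couplings in \cite{MSS}.

\subsection{The supercritical case}
The closest work to ours is that of Conti, Liverani and Pata \cite{CLP}, who addressed \eqref{concrete} for $\mu\geq0$.
Let $\lambda_1$ be the first eigenvalue of $-\Delta$. Their main theorem gives exponential stability provided that
\begin{equation}
\label{old}
\eta^2>\t(\kappa)\mu,\qquad\text{where}\qquad
\t(\kappa)=
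\begin{dcases*}
\frac{2\kappa}{\alpha^2}\Big(1-\frac{\alpha}{\kappa\lambda_1}+\frac{\alpha^2}{\kappa^2\lambda_1^2}\Big)
& if $\kappa<\alpha/\lambda_1$,\\
\frac{2\kappa}{\alpha^2} & if $\kappa\geq\alpha/\lambda_1$.
\end{dcases*}
\end{equation}
For $\mu>0$, they also showed that solutions blow up when $|\eta|$ is small,
and that the decay rate vanishes as $|\eta|\to\infty$, so that it has a maximum.
The true threshold and the true decay rate were computed numerically in a scalar example.
Later, Conti, Dell'Oro, Liverani and Pata \cite{CDLP} proved, by spectral analysis and analytic semigroups,
that a large coupling also stabilizes the supercritical plate.
We know of no improvement of \eqref{old} for system \eqref{concrete}.

\subsection{The results}
Let $\nu_1>0$ be defined by
\begin{equation}
\label{nu1}
\nu_1^4+\Big(\alpha^2-\beta\lambda_1-\frac\mu\kappa\Big)\nu_1^2-\alpha\gamma\lambda_1=0,
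\end{equation}
and set
\begin{equation}
\label{tstar}
\t_\star(\kappa)=\frac{\kappa^2\lambda_1^2+\nu_1^2}{\kappa\lambda_1^2(\alpha^2+\nu_1^2)}.
\end{equation}
Our main result, Theorem~\ref{MAIN}, says that \eqref{concrete} is exponentially stable \emph{if and only if}
$$\eta^2>\t_\star(\kappa)\mu.$$
When equality holds, every solution approaches a periodic one of frequency $\nu_1$.
When the inequality is reversed, there is exponential blow up.
The ratio $\t/\t_\star$ is always at least $3/2$, and it can be arbitrarily large.
We prove three further results.

\begin{itemize}
\item[$\diamond$] Exponential stability is characterized for arbitrary powers of the operator in the
elastic and coupling terms (Theorem~\ref{GEN}). This covers the plate, and the bar with the usual thermoelastic coupling.
\smallskip
\item[$\diamond$] For $\mu>0$, exactly one conductivity minimizes the threshold. As $\gamma\to\infty$, the least value of
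$\eta^2$ needed for stability grows like $\mu^{2/3}$, whereas \eqref{old} requires linear growth
(Proposition~\ref{COND}).
\smallskip
\item[$\diamond$] The decay rate is determined by the roots of explicit polynomials (Theorem~\ref{RATE}).
For $\mu>0$, it increases strictly with $|\eta|$ up to a unique optimal coupling, and then decreases strictly
(Theorem~\ref{UNI}). It never exceeds $2(\gamma+\sqrt{\gamma\mu})/\beta$, and this bound is sharp (Proposition~\ref{CAP}).
\end{itemize}
The last two items concern system \eqref{concrete} only. We do not obtain a closed formula for the optimal coupling in general.
Indeed, in contrast with the threshold, the decay rate may be dictated by a mode other than the first one
(Section~\ref{EXA}).

\subsection{The method}
The reduction to a family of quartic polynomials is already in \cite{CLP}, where it serves to produce
growing or slowly decaying solutions, and the spectral approach to supercritical stability is that of \cite{CDLP}.
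We evaluate the quartic at a suitable imaginary point, which gives the threshold of each mode
in a form whose monotonicity can be read off. To get estimates that are uniform with respect to the mode, we combine
the classical formulas for quadratic integrals of a stable ODE \cite{AST} with the argument of Datko \cite{DAT}.

\section{Functional Setting and Notation}

\noindent
Let $A$ be a strictly positive selfadjoint operator on a real Hilbert space $(H,\|\cdot\|)$, with spectrum $\sigma(A)$ and
$\lambda_1=\min\sigma(A)>0$. No compactness is assumed. Given $\varrho>0$, we write $H^\varrho$ for the domain of $A^{\varrho/2}$,
normed by $\|u\|_\varrho=\|A^{\varrho/2}u\|$. The phase space is
$$\H=H^\varrho\times H^\varrho\times H\times H,\qquad
\|(u,v,w,\theta)\|_\H^2=\|v+\alpha u\|_\varrho^2+\|w+\alpha v\|^2+\|v\|_\varrho^2+\|\theta\|^2.$$
Throughout the paper, $\mu\geq0$ and $\eta\neq0$. The symbol $\lesssim$ denotes an inequality up to a
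positive constant independent of time, of the initial data and of the spectral variable $\lambda\geq\lambda_1$.

A polynomial is called \emph{stable} if all its roots have negative real part. To a real quartic
$P(z)=z^4+a_1z^3+a_2z^2+a_3z+a_4$ we associate
$$\DD=a_1a_2a_3-a_3^2-a_1^2a_4
\qquad\text{and, if $a_1a_3\neq0$,}\qquad
\h=\frac{\DD}{a_1a_3}=a_2-\frac{a_3}{a_1}-\frac{a_1a_4}{a_3}.$$
The Routh-Hurwitz criterion \cite{GAN} states that
\begin{equation}
\label{RH}
P\text{ is stable}\quad\Longleftrightarrow\quad a_1,\,a_3,\,a_4,\,\DD>0.
\end{equation}
Separating real and imaginary parts, we also see that
\begin{equation}
\label{IM}
P(iy)=0\text{ for some }y\in\R\setminus\{0\}\quad\Longrightarrow\quad a_3=a_1y^2\text{ and }\DD=0.
\end{equation}

\section{The Solution Semigroup}

\noindent
For $\varrho>0$ and $\phi\in\R$, we consider the abstract system
\begin{equation}
\label{SYS}
\begin{cases}
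u_{ttt}+\alpha u_{tt}+\beta A^\varrho u_t+\gamma A^\varrho u=\eta A^\phi\theta,\\
\theta_t+\kappa A\theta=-\eta A^\phi(u_{tt}+\alpha u_t).
\end{cases}
\end{equation}
The choice $\varrho=\phi=1$ is the abstract model of \cite{CLP}, which becomes \eqref{concrete} for $A=-\Delta$.
The plate corresponds to $\varrho=2$ and $\phi=1$.
By a \emph{solution} we mean a function $(u,u_t,u_{tt},\theta)\in\mathcal C([0,\infty),\H)$
whose projections on the spectral subspaces of $A$ relative to bounded intervals satisfy \eqref{SYS}.

The change of variables
$$U=A^{\varrho/2}u,\qquad V=A^{\varrho/2}(u_t+\alpha u),\qquad W=u_{tt}+\alpha u_t$$
is an isomorphism of $\H$ onto $H\times H\times H\times H$. It turns \eqref{SYS} into $X'=\M(A)X$ for $X=(U,V,W,\theta)$, where
$$
\M(\lambda)=\begin{pmatrix}
-\alpha&1&0&0\\
0&0&\sqrt\ell&0\\
-\mu\sqrt\ell&-\beta\sqrt\ell&0&g\\
0&0&-g&-k
\end{pmatrix}.
$$
Here and in what follows,
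$$\ell=\lambda^\varrho,\qquad k=\kappa\lambda,\qquad g=\eta\lambda^\phi.$$
Note that $\ell\gtrsim1$ and $k\gtrsim1$.

\begin{proposition}
System \eqref{SYS} generates a strongly continuous semigroup $S(t)$ on $\H$, and
\begin{equation}
\label{NORM}
\sup_{\lambda\in\sigma(A)}\|e^{t\M(\lambda)}\|\lesssim\|S(t)\|\lesssim\sup_{\lambda\in\sigma(A)}\|e^{t\M(\lambda)}\|.
\end{equation}
\end{proposition}

\begin{proof}
Let $X$ solve the ODE $X'=\M(\lambda)X$ in $\R^4$. The quadratic form
$$\mathsf N=U^2+\frac1\beta(\beta V+\mu U)^2+W^2+\theta^2$$
is positive definite and independent of $\lambda$, and it satisfies
\begin{equation}
\label{EN}
\mathsf N'+2k\theta^2=2\Big[U+\frac\mu\beta(\beta V+\mu U)\Big](V-\alpha U)\lesssim U^2+V^2.
\end{equation}
Hence $\|e^{t\M(\lambda)}\|\leq Ce^{Ct}$, with $C$ independent of $\lambda$.
By the spectral theorem, we may view $A$ as the multiplication by a function $\lambda(\cdot)$, of essential range $\sigma(A)$,
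on some $L^2$ space. The multiplication by $e^{t\M(\lambda(\cdot))}$ is then a semigroup,
strongly continuous by dominated convergence. Its trajectories are the only solutions,
because the projected systems have bounded coefficients.
Its norm is the supremum in \eqref{NORM}, since $\M$ is continuous.
\end{proof}

For $\varrho=\phi=1$, this is the semigroup constructed in \cite{CLP}. The energy of the solution with initial datum
$\boldsymbol u_0$ is $\E(t)=\frac12\|S(t)\boldsymbol u_0\|_\H^2$.

\section{Exponential Blow Up}

\noindent
The characteristic polynomial of $\M(\lambda)$ is
$$p(z)=(z+k)q(z)+g^2z(z+\alpha),\qquad\text{with}\qquad q(z)=z^3+\alpha z^2+\beta\ell z+\gamma\ell.$$
Its coefficients
\begin{equation}
\label{COEF}
a_1=\alpha+k,\quad a_2=\beta\ell+\alpha k+g^2,\quad a_3=\ell(\gamma+\beta k)+\alpha g^2,\quad a_4=\gamma\ell k
\end{equation}
are positive. Let $\nu=\nu(\lambda)$ be the unique positive solution to
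\begin{equation}
\label{NU}
\nu^4+\Big(\alpha^2-\beta\ell-\frac{\mu\ell}{k}\Big)\nu^2-\alpha\gamma\ell=0,
\end{equation}
and define
$$\Phi=\Phi(\lambda)=\frac{\ell(k^2+\nu^2)}{k(\alpha^2+\nu^2)},\qquad d=d(\lambda)=g^2-\mu\Phi.$$
Neither $\nu$ nor $\Phi$ depends on $\eta$. At $\nu^2=\beta\ell$, the left-hand side of \eqref{NU} equals
$-\mu\ell(\alpha+\beta\ell/k)\leq0$. Therefore $\nu^2\geq\beta\ell$, and
\begin{equation}
\label{PHI}
\Phi\leq\frac k\beta+\frac\ell k.
\end{equation}

\begin{lemma}
\label{MODE}
The quantities $\h$ and $d$ have the same sign, and $|d|\lesssim|\h|\lesssim|d|$. Moreover:
\begin{itemize}
\item[(i)] If $d>0$, then $p$ is stable.
\item[(ii)] If $d=0$, then $p(z)=(z^2+\nu^2)(z^2+a_1z+a_4/\nu^2)$.
\item[(iii)] If $d<0$, then $p$ has a simple root with positive real part.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{NU}, we have $\nu^2(\alpha^2+\nu^2)-\ell(\alpha\gamma+\beta\nu^2)=\mu\ell\nu^2/k$. Thus
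$$
\frac{q(i\nu)}{i\nu(i\nu+\alpha)}
=-\frac{\mu\ell}{\alpha^2+\nu^2}+i\nu\Big[1-\frac{\ell(\alpha\gamma+\beta\nu^2)}{\nu^2(\alpha^2+\nu^2)}\Big]
=\frac{\mu\ell\,(i\nu-k)}{k(\alpha^2+\nu^2)}.
$$
Multiplying by $i\nu+k$, we obtain
\begin{equation}
\label{KEY}
p(i\nu)=i\nu(i\nu+\alpha)\,d.
\end{equation}
Now regard $\h$ as a function of $g^2\in[0,\infty)$. By \eqref{IM} and \eqref{KEY}, it vanishes at $g^2=\mu\Phi$.
Its derivative is
$$\frac{k}{\alpha+k}+\frac{\alpha a_1a_4}{a_3^2},$$
which lies between two positive constants, since $a_3\geq\beta\ell k$ and $\ell,k\gtrsim1$.
This proves the first claim. Then (i) follows from \eqref{RH}, and (ii) from \eqref{KEY}.

If $d<0$, then $p$ is not stable, and it has no roots on the imaginary axis by \eqref{IM} and $a_4>0$.
So it has roots with positive real part. They are not real, as the coefficients are positive,
and there are fewer than four of them, as the roots add up to $-a_1$. Hence they form a single conjugate pair.
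\end{proof}

\begin{proposition}
\label{BLOW}
If $d(\lambda_0)<0$ for some $\lambda_0\in\sigma(A)$, then there is a solution with $\E(t)\geq ce^{\omega t}$ for some $c,\omega>0$.
\end{proposition}

\begin{proof}
For $\lambda$ in a small neighborhood $J$ of $\lambda_0$, the matrix $\M(\lambda)$ has a simple eigenvalue with real part
at least $\omega/2>0$, and a corresponding unit left eigenvector $\xi(\lambda)$, continuous in $\lambda$.
Choose $X_0\in\R^4$ with $\xi(\lambda_0)X_0\neq0$. Shrinking $J$, we have
$$|e^{t\M(\lambda)}X_0|\geq e^{\omega t/2}|\xi(\lambda)X_0|\gtrsim e^{\omega t/2},\qquad\lambda\in J.$$
Since $\lambda_0\in\sigma(A)$, the spectral subspace of $J$ contains some $f\neq0$. The initial datum $X_0f$ gives the claim.
\end{proof}

\section{Exponential Stability}

\begin{definition}
System \eqref{SYS} is \emph{exponentially stable} if there are $\omega>0$ and $M\geq1$ such that
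$\E(t)\leq M\E(0)e^{-\omega t}$ for all solutions and all $t\geq0$.
The supremum $\omega_\star$ of such $\omega$ is the \emph{exponential decay rate}.
\end{definition}

\begin{theorem}
\label{MAIN}
Let $\varrho=\phi=1$, and let $\nu_1$ and $\t_\star=\t_\star(\kappa)$ be given by \eqref{nu1} and \eqref{tstar}.
\begin{itemize}
\item[(i)] If $\eta^2>\t_\star\mu$, then system \eqref{SYS} is exponentially stable.
\smallskip
\item[(ii)] If $\eta^2=\t_\star\mu$, then $S(t)$ is bounded but not exponentially stable.
Every solution converges in $\H$ to a solution of the form $\boldsymbol a\cos\nu_1t+\boldsymbol b\sin\nu_1t$,
where the components of $\boldsymbol a$ and $\boldsymbol b$ belong to $\ker(A-\lambda_1)$.
All solutions tend to zero if and only if $\lambda_1$ is not an eigenvalue.
If $\lambda_1$ is isolated in $\sigma(A)$, the convergence is exponentially fast.
\smallskip
\item[(iii)] If $\eta^2<\t_\star\mu$, then there is a solution whose energy grows exponentially.
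\end{itemize}
\end{theorem}

\begin{remark}
Formula \eqref{tstar} displays $\t_\star$ as the average of $\kappa/\alpha^2$ and $1/(\kappa\lambda_1^2)$
with weights $\alpha^2$ and $\nu_1^2$. Put $x=\kappa\lambda_1/\alpha$.
If $x\geq1$, then $\t_\star\leq\kappa/\alpha^2=\t/2$. If $x<1$, then
$$\t=\frac{2(1-x+x^2)}{\kappa\lambda_1^2}\geq\frac{3}{2\kappa\lambda_1^2}\geq\frac32\,\t_\star.$$
Hence \eqref{old} is never sharp for $\mu>0$. As $\lambda_1\to\infty$, we have $\t_\star\sim\kappa/(\beta\lambda_1)$,
while $\t$ is eventually equal to $2\kappa/\alpha^2$.
\end{remark}

For general exponents, all the modes enter the threshold. We set
$$\t_{\varrho,\phi}=\sup_{\lambda\in\sigma(A)}\lambda^{-2\phi}\Phi(\lambda).$$

\begin{theorem}
\label{GEN}
Let $\varrho>0$ and $\phi\in\R$. System \eqref{SYS} is exponentially stable if and only if both of the following conditions hold:
\begin{itemize}
\item[(i)] either $A$ is bounded, or $\max\{1,\varrho-1\}\leq2\phi\leq\varrho+1$;
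\smallskip
\item[(ii)] $\eta^2>\t_{\varrho,\phi}\,\mu$.
\end{itemize}
\end{theorem}

By \eqref{PHI}, condition (i) ensures that $\t_{\varrho,\phi}$ is finite.
The range of exponents in (i) is the one known for the abstract second-order thermoelastic system \cite{ABB,HL}.
Thus, wherever heat conduction stabilizes an undamped wave equation, a large coupling also stabilizes the supercritical MGT equation.
For $\varrho=1$ the range is $1/2\leq\phi\leq1$, to be compared with the subcritical case, where every $\phi\in[0,1]$ is allowed \cite{MSS}.

The endpoint $\phi=1/2$ describes a bar with the usual coupling terms $-\eta\theta_x$ and $-\eta(u_{tt}+\alpha u_t)_x$,
where $u$ satisfies the Dirichlet condition, and $\theta$ satisfies the Neumann condition and has zero mean.
Its threshold is again explicit.

\begin{corollary}
\label{BAR}
Let $A$ be unbounded, $\varrho=1$ and $\phi=1/2$. Then \eqref{SYS} is exponentially stable if and only if
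$\eta^2>\mu\max\{\lambda_1\t_\star(\kappa),\kappa/\beta\}$.
\end{corollary}

\section{Proof of Theorems~\ref{MAIN} and \ref{GEN}}

\subsection{Uniform decay of the modes}
Both theorems rest on the following criterion.

\begin{lemma}
\label{UNIF}
For a nonempty set $\Sigma\subset[\lambda_1,\infty)$, the following are equivalent.
\begin{itemize}
\item[(a)] There is $\omega>0$ such that $\|e^{t\M(\lambda)}\|\lesssim e^{-\omega t}$ for $t\geq0$ and $\lambda\in\Sigma$.
\smallskip
\item[(b)] For $\lambda\in\Sigma$, we have $d\gtrsim k+\ell/k$ and $g^2\lesssim\ell k$.
\end{itemize}
\end{lemma}

\begin{proof}
Under either assumption, $p$ is stable for every $\lambda\in\Sigma$. The integrals
$$I_j=\frac1{2\pi}\int_\R\frac{y^{2j}}{|p(iy)|^2}\,dy,\qquad j=0,1,2,3,$$
are then given by (see the Appendix)
\begin{equation}
\label{INT}
I_1=\frac1{2a_3\h},\quad I_2=\frac1{2a_1\h},\quad
I_3=\Big(a_2-\frac{a_1a_4}{a_3}\Big)I_2,\quad
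I_0=\Big(\h+\frac{a_1a_4}{a_3}\Big)\frac{I_1}{a_4}.
\end{equation}
Let $X=(U,V,W,\theta)$ solve $X'=\M(\lambda)X$ with initial value $X_0=(U_0,V_0,W_0,\theta_0)$.
Eliminating the other unknowns, we find that the Laplace transform of $V$ is $\widehat V=n/p$, where
$$n(z)=(z+\alpha)\big[(z^2+kz+g^2)V_0+\sqrt\ell\,(z+k)W_0+\sqrt\ell\,g\theta_0\big]-\mu\ell(z+k)U_0.$$

\smallskip
\noindent
(a)$\,\Rightarrow\,$(b). Take $X_0=(0,0,1,0)$, so that
$$\widehat V=\frac{\sqrt\ell\,(z+\alpha)(z+k)}{p(z)},\qquad\widehat W=\frac{z(z+\alpha)(z+k)}{p(z)}.$$
The Plancherel theorem and (a) give
$$\frac{\ell+k^2}{2a_1\h}=(\ell+k^2)I_2\leq\int_0^\infty(V^2+W^2)\,dt\lesssim1.$$
By Lemma~\ref{MODE}, we get $d\gtrsim\h\gtrsim k+\ell/k$. In addition, the roots $z_j$ of $p$ satisfy $|z_j|\geq\omega$, whence
$$\frac{\alpha g^2}{\gamma\ell k}\leq\frac{a_3}{a_4}=-\sum_{j=1}^4\frac1{z_j}\leq\frac4\omega.$$

\smallskip
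\noindent
(b)$\,\Rightarrow\,$(a). By \eqref{PHI}, we have $\Phi\lesssim d$, and so $g^2=d+\mu\Phi\lesssim d$. Accordingly,
\begin{equation}
\label{SIZE}
\h\gtrsim g^2\qquad\text{and}\qquad k+\frac\ell k\lesssim g^2\lesssim\ell k.
\end{equation}
From \eqref{COEF} we then have $a_2\lesssim kg^2$ and $a_1a_4/a_3\lesssim k\lesssim\h$. Thus \eqref{INT} yields
$$I_3\lesssim1,\qquad I_2\lesssim\frac1{kg^2},\qquad I_1\lesssim\frac1{\ell kg^2},\qquad I_0\lesssim\frac1{\ell^2k^2}.$$
Let $|X_0|=1$, and write $n(z)=\sum_{j=0}^3n_jz^j$. Using \eqref{SIZE} again, we have $n_3^2\leq1$ and
\begin{align*}
n_2^2&\lesssim k^2+\ell\lesssim kg^2,\\
n_1^2&\lesssim g^4+\ell k^2+\ell g^2+\ell^2\lesssim\ell kg^2,\\
n_0^2&\lesssim g^4+\ell g^2+\ell^2k^2\lesssim\ell^2k^2.
\end{align*}
Therefore
$$\int_0^\infty V^2\,dt\leq4\sum_{j=0}^3n_j^2I_j\lesssim1.$$
Since $U'+\alpha U=V$, the same bound holds for $U$. Integrating \eqref{EN}, we deduce that
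$$\sup_{t\geq0}|X(t)|^2+k\int_0^\infty\theta^2\,dt\lesssim1.$$
To recover $W$, we integrate the identity
$$W^2=\frac{(VW)'}{\sqrt\ell}+V(\beta V+\mu U)-\frac{g}{\sqrt\ell}\,V\theta.$$
As $g^2/\ell\lesssim k$, this gives $\int_0^\infty W^2\,dt\lesssim1$.

We have shown that $e^{t\M(\lambda)}$ is uniformly bounded, and that $\int_0^\infty|X|^2\,dt\lesssim1$.
In particular, $|X(t)|\lesssim|X(\tau)|$ for $\tau\leq t$, so that
$$t|X(t)|^2\lesssim\int_0^t|X(\tau)|^2\,d\tau\lesssim1.$$
Hence $\|e^{t_0\M(\lambda)}\|\leq1/2$ for some $t_0$ independent of $\lambda\in\Sigma$, and (a) follows from the semigroup property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{GEN}]
By \eqref{NORM}, exponential stability is equivalent to condition (b) with $\Sigma=\sigma(A)$.
Besides, (i) is equivalent to
\begin{equation}
\label{RANGE}
k+\frac\ell k\lesssim g^2\lesssim\ell k\qquad\text{on }\sigma(A).
\end{equation}
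If (b) holds, so does \eqref{RANGE}. Moreover, \eqref{PHI} gives $d\geq c\Phi$ for some $c>0$, whence
$\eta^2\geq(\mu+c)\t_{\varrho,\phi}>\mu\t_{\varrho,\phi}$.
Conversely, (ii) implies that $d\geq(1-\mu\t_{\varrho,\phi}/\eta^2)g^2\gtrsim g^2$, and together with \eqref{RANGE} this is (b).
\end{proof}

\subsection{The first mode decides}
For $\varrho=1$, we write
$$T(\lambda)=\frac{\Phi(\lambda)}{\lambda^2}=\frac{\kappa^2+\nu^2/\lambda^2}{\kappa(\alpha^2+\nu^2)},$$
so that $\nu(\lambda_1)=\nu_1$ and $T(\lambda_1)=\t_\star$.

\begin{lemma}
\label{MONO}
The function $T$ is strictly decreasing.
\end{lemma}

\begin{proof}
With $Y=\nu^2$ and $b=\alpha^2-\mu/\kappa$, equation \eqref{NU} reads
$$\lambda=(Y+b)\,\frac{Y}{\beta Y+\alpha\gamma}.$$
Both factors are positive and strictly increasing in $Y$. Hence $Y$ is strictly increasing in $\lambda$.
Since $\alpha\gamma-\beta b=\mu(\alpha+\beta/\kappa)\geq0$, the quotient
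$$\frac Y\lambda=\beta+\frac{\alpha\gamma-\beta b}{Y+b}$$
is nonincreasing. So the numerator of $T$ decreases, while its denominator increases.
\end{proof}

\subsection{Conclusion of the proof}
Let $\varrho=\phi=1$, so that $d=\lambda^2(\eta^2-\mu T(\lambda))$. Lemma~\ref{MONO} gives $\t_{1,1}=\t_\star$.
Therefore, parts (i) and (iii) of Theorem~\ref{MAIN} follow from Theorem~\ref{GEN} and Proposition~\ref{BLOW}, respectively.

Let $\eta^2=\t_\star\mu$, which forces $\mu>0$. Exponential stability fails by Theorem~\ref{GEN}.
For every $\delta>0$, Lemma~\ref{MONO} shows that $d\gtrsim\lambda^2$ on $[\lambda_1+\delta,\infty)$.
By Lemma~\ref{UNIF}, the matrices $e^{t\M(\lambda)}$ decay exponentially, uniformly on this half-line.

By Lemma~\ref{MODE}, the matrix $\M(\lambda_1)$ has the simple eigenvalues $\pm i\nu_1$, and two more with negative real part.
Take $\delta$ small and $\lambda\in[\lambda_1,\lambda_1+\delta]$. The first two eigenvalues remain simple,
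their spectral projections are continuous in $\lambda$, and their real part is nonpositive because $d\geq0$.
The other two stay in a fixed compact subset of the open left half-plane.
Hence $e^{t\M(\lambda)}$ is uniformly bounded on this interval too, and $S(t)$ is bounded.

Finally, split a solution into its component in $\ker(A-\lambda_1)$ and the orthogonal one.
The latter tends to zero by dominated convergence, and does so exponentially fast if $\lambda_1$ is isolated.
The former is ruled by $e^{t\M(\lambda_1)}$, so it is a harmonic oscillation of frequency $\nu_1$ plus an exponentially
decaying term. If the kernel is nontrivial, the oscillation is nonzero for suitable data. This proves (ii).
\qed

\begin{proof}[Proof of Corollary~\ref{BAR}]
Here $\lambda^{-2\phi}\Phi=\lambda T(\lambda)$, which tends to $\kappa/\beta$ as $\lambda\to\infty$, since $\nu^2\sim\beta\lambda$.
So the condition is necessary by Theorem~\ref{GEN}.
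Assume that it holds, and put $s=\eta^2$. Expanding, we find $\DD=\lambda^2(c_2\lambda^2+c_1\lambda+c_0)$, with
\begin{gather*}
c_2=\kappa^2(\beta s-\mu\kappa),\qquad c_0=\alpha^3\kappa s-\alpha\mu s-\mu\gamma,\\
c_1=\kappa\big[\alpha s^2+(\gamma s-\mu\alpha\kappa)+(\alpha^2\kappa s-\mu\beta)\big].
\end{gather*}
As $s>\mu\kappa/\beta$ and $\gamma\geq\alpha\beta$, we have $c_2>0$ and $\gamma s>\mu\alpha\kappa$.
If $c_0>0$, then $\alpha^2\kappa s>\mu\beta$, and so $c_1>0$.
Whatever the sign of $c_0$, it follows that $\DD$, being positive at $\lambda_1$ by Lemma~\ref{MODE}, is positive on $[\lambda_1,\infty)$.
Thus $s>\mu\lambda T(\lambda)$ on $[\lambda_1,\infty)$ and also in the limit $\lambda\to\infty$. This gives $s>\mu\t_{1,1/2}$.
\end{proof}

\section{Optimal Conductivity}

\noindent
From now on, $\varrho=\phi=1$. The bound \eqref{old} is least demanding at $\kappa=\alpha/\lambda_1$, where it reads
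$\eta^2>2\mu/(\alpha\lambda_1)$. The minimum of the true threshold behaves differently.

\begin{proposition}
\label{COND}
Let $\mu>0$. The function $\kappa\mapsto\t_\star(\kappa)$ diverges as $\kappa\to0$ and as $\kappa\to\infty$.
It is strictly decreasing up to a point $\kappa_\star$, and strictly increasing afterwards.
If $\alpha,\beta,\lambda_1$ are fixed and $\gamma\to\infty$, then
$$\kappa_\star\sim\Big(\frac{\mu}{2\lambda_1^2}\Big)^{1/3}\qquad\text{and}\qquad
\t_\star(\kappa_\star)\mu\sim3\Big(\frac{\mu}{2\lambda_1^2}\Big)^{2/3}.$$
\end{proposition}

\begin{proof}
By \eqref{nu1}, the frequency $\nu_1$ stays bounded as $\kappa\to\infty$ and diverges as $\kappa\to0$.
In both cases, \eqref{tstar} diverges.
Fix $\lambda=\lambda_1$ and $\eta\neq0$. By Lemma~\ref{MODE}, we have $\t_\star(\kappa)\mu=\eta^2$ exactly when $\DD=0$.
As a function of $k=\kappa\lambda_1$, the quantity $\DD$ is a cubic with leading coefficient $-\mu\lambda_1<0$,
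and at $k=0$ it equals $-\mu\lambda_1a_3<0$. So it has a negative root, and hence at most two positive ones.
Thus $\t_\star$ takes each value at most twice. Being continuous and divergent at both ends, it has the stated shape.

Now write $\kappa=\mu^{1/3}/x$, with $x>0$. As $\gamma\to\infty$, equation \eqref{nu1} shows that $\nu_1\to\infty$ and
$\nu_1^2=x\mu^{2/3}+O(\mu^{1/2})$, uniformly in $x$. Therefore
$$\mu^{1/3}\t_\star=\frac1{x(x+o(1))}+\frac{x}{\lambda_1^2}(1+o(1))$$
uniformly in $x$, both terms being positive. The minimizers then remain in a compact subset of $(0,\infty)$,
and they converge to the minimizer $x=(2\lambda_1^2)^{1/3}$ of $x^{-2}+x\lambda_1^{-2}$. The minimum of this function is $3(2\lambda_1^2)^{-2/3}$.
\end{proof}

\section{Optimal Decay Rate}

\subsection{The exact rate}
Put $s=\eta^2$. For $\lambda\in(0,\infty)$ and $s>0$, let
$$\rr(\lambda,s)=-\max\{\Re z:\,p(z)=0\}.$$
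We define $\rr(\infty,s)$ in the same way from the stable quadratic
$$p_\infty(z)=sz^2+(\alpha s+\beta\kappa)z+\gamma\kappa.$$
The function $\rr$ is continuous on $(0,\infty]\times(0,\infty)$. Indeed, as $\lambda\to\infty$,
$$\lambda^{-2}p(z)\to p_\infty(z)\qquad\text{and}\qquad\lambda^{-4}p(\lambda z)\to z^2(z^2+\kappa z+s),$$
locally uniformly in $(z,s)$. Hence two roots of $p$ approach those of $p_\infty$, and the real parts of the other two go to $-\infty$.
We denote by $\overline\sigma$ the closure of $\sigma(A)$ in $(0,\infty]$, which is compact.

\begin{theorem}
\label{RATE}
If $\eta^2>\t_\star\mu$, then
$$\omega_\star=2\min_{\lambda\in\overline\sigma}\rr(\lambda,\eta^2).$$
\end{theorem}

For the uncoupled subcritical MGT equation, the optimal rate was found in \cite{PS}.
The change of variables used below is standard in singular perturbation theory \cite{KKO}.

\begin{proof}
The inequality $\leq$ follows from \eqref{NORM} and the continuity of $\rr$.
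For the converse, fix a positive $\omega$ smaller than the minimum. We need to show that
$\|e^{t\M(\lambda)}\|\lesssim e^{-\omega t}$ on $\sigma(A)$.
On a bounded part of $\sigma(A)$, this follows from the Cauchy formula with a fixed contour in $\{\Re z<-\omega\}$.
So let $A$ be unbounded and $\lambda$ large.

With $X_1=(U,V)$ and $X_2=(W,\theta)$, the ODE takes the form
$$X_1'=FX_1+\sqrt\lambda\,BX_2,\qquad X_2'=\sqrt\lambda\,GX_1+\lambda NX_2,$$
where
$$F=\begin{pmatrix}-\alpha&1\\0&0\end{pmatrix},\quad
B=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
G=\begin{pmatrix}-\mu&-\beta\\0&0\end{pmatrix},\quad
N=\begin{pmatrix}0&\eta\\-\eta&-\kappa\end{pmatrix}.$$
The eigenvalues of $N$ have negative real part, and those of
$$K=F-BN^{-1}G=\begin{pmatrix}-\alpha&1\\-\kappa\mu/s&-\kappa\beta/s\end{pmatrix}$$
are the roots of $p_\infty$. The new variables
$$Z_1=X_1-\lambda^{-1/2}BN^{-1}X_2,\qquad Z_2=X_2+\lambda^{-1/2}N^{-1}GX_1$$
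satisfy $Z=X+O(\lambda^{-1/2}|X|)$, along with
$$Z_1'=KZ_1+O(\lambda^{-1/2}|Z|),\qquad Z_2'=\lambda NZ_2+O(|Z_2|)+O(\lambda^{-1/2}|Z|).$$
Pick $\omega'\in(\omega,\rr(\infty,s))$. By the Lyapunov theorem, there are two scalar products on $\R^2$ and $c>0$ such that
$\langle Kx,x\rangle_K\leq-\omega'|x|_K^2$ and $\langle Nx,x\rangle_N\leq-c|x|_N^2$ for all $x$.
For $\lambda$ large, the functional $\mathsf L=|Z_1|_K^2+|Z_2|_N^2$ is then uniformly equivalent to $|X|^2$, and it satisfies
$\mathsf L'+2\omega\mathsf L\leq0$. This gives the required bound.
\end{proof}

\subsection{The optimal coupling}
We now regard $\omega_\star$ as a function of $s=\eta^2$.

\begin{theorem}
\label{UNI}
Let $\mu>0$. There is a unique $\eta_\star>\sqrt{\t_\star\mu}$ such that $\omega_\star$ is strictly increasing on
$(\t_\star\mu,\eta_\star^2]$ and strictly decreasing on $[\eta_\star^2,\infty)$.
Moreover, $\omega_\star$ is continuous, it tends to zero as $\eta^2\to\t_\star\mu$, and
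$$\omega_\star\sim\frac{2\gamma\kappa}{\alpha\eta^2}\qquad\text{as }|\eta|\to\infty.$$
\end{theorem}

The main step is the corresponding property of a single mode.

\begin{lemma}
\label{QC}
Let $\mu>0$, $\lambda\in(0,\infty]$ and $0<s_1<s_0<s_2$.
If $\rr(\lambda,s_1)$ and $\rr(\lambda,s_2)$ are at least $\omega>0$, then $\rr(\lambda,s_0)>\omega$.
\end{lemma}

\begin{proof}
It is enough to prove that, for every $\omega>0$,
\begin{itemize}
\item[(A)] the set $\{s>0:\rr(\lambda,s)>\omega\}$ is an interval, possibly empty;
\item[(B)] the set $\{s>0:\rr(\lambda,s)=\omega\}$ contains no open interval.
\end{itemize}
Indeed, applying (A) at all levels below $\omega$, we get $\rr\geq\omega$ on $[s_1,s_2]$.
By (B), we have $\rr>\omega$ at some point on each side of $s_0$. Then (A) gives the conclusion.

Set
$$\xi=\alpha-2\omega,\qquad m=\omega(\alpha-\omega).$$
If $\lambda=\infty$, then
$$\frac{p_\infty(z-\omega)}s=z^2+\Big(\xi+\frac{\beta\kappa}s\Big)z+\Big(\frac{\kappa(\gamma-\beta\omega)}s-m\Big).$$
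Both coefficients are affine in $1/s$, which gives (A). If $\rr=\omega$, one of them vanishes.
Neither vanishes identically, because $\omega=\alpha=\gamma/\beta$ would imply $\mu=0$. This gives (B).

Let then $\lambda<\infty$, and write $p(z-\omega)=z^4+b_1z^3+b_2z^2+b_3z+b_4$.
In the rest of the proof, $\DD$ and $\h$ refer to this polynomial. With $\zeta=k-2\omega$, we have $b_1=\xi+\zeta$,
while $b_2,b_3,b_4$ are affine in $g^2=s\lambda^2$, with slopes $1$, $\xi$, $-m$.
Differentiating with respect to $g^2$, we find
\begin{equation}
\label{DER}
\DD'=\zeta b_3+\xi(b_1b_2-b_3)+mb_1^2,\qquad\DD''=2\xi\zeta.
\end{equation}

\smallskip
\noindent
\emph{Proof of} (A). By \eqref{RH}, the set is empty unless $b_1>0$. In that case, it consists of the points of the interval
$J=\{s>0:b_3>0,\,b_4>0\}$ where $\DD>0$. If $\xi\zeta\leq0$, then $\DD$ is concave and we are done.
Otherwise, $\xi$, $\zeta$ and $m$ are positive. Then $b_2-b_3/b_1$ has slope $\zeta/b_1>0$, and $b_1b_4/b_3$ decreases on $J$.
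So $\h$ increases on $J$, and we are done again.

\smallskip
\noindent
\emph{Proof of} (B). Suppose that $\rr=\omega$ on an open interval. There, $p(z-\omega)$ is a limit of stable quartics,
so that $b_1$, $b_3$ and $b_1b_2-b_3$ are nonnegative. It also has a root on the imaginary axis, so that $b_4\DD=0$ by \eqref{IM}.
Being polynomials in $s$, one of $b_4$ and $\DD$ vanishes identically. We shall use that
$$p(-\alpha)=\mu\lambda(k-\alpha).$$
If $b_4=p(-\omega)\equiv0$, then $m=0$, that is, $\omega=\alpha$. Hence $k=\alpha$ and $b_1=-2\alpha<0$, a contradiction.
If $\DD\equiv0$, then $\xi\zeta=0$ by \eqref{DER}. Since $b_1\geq0$, we have $\xi,\zeta\geq0$, and in particular $m>0$.
Now $\DD'=0$ forces $b_1=0$, and so $k=\alpha=2\omega$. But $b_1=0$ and $\rr=\omega$ imply that all the roots of $p$
have real part $-\omega=-\alpha/2$, whereas $p(-\alpha)=0$. This is again a contradiction.
\end{proof}

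\begin{proof}[Proof of Theorem~\ref{UNI}]
The continuity of $\omega_\star$ follows from Theorem~\ref{RATE} and the compactness of $\overline\sigma$.
As $s\to\t_\star\mu$, we have $0<\omega_\star\leq2\rr(\lambda_1,s)\to0$ by Lemma~\ref{MODE}.

Next, fix $\tau>0$ and take $\omega=\tau/s$. As $s\to\infty$, the coefficients of $p(z-\omega)$ satisfy
\begin{gather*}
b_1=\alpha+k+o(1),\qquad b_2=s\lambda^2(1+o(1)),\\
b_3=\alpha s\lambda^2(1+o(1)),\qquad b_4=\lambda^2(\gamma\kappa-\alpha\tau+o(1)),
\end{gather*}
uniformly in $\lambda\geq\lambda_1$. Accordingly, $\h/(s\lambda^2)=k/(\alpha+k)+o(1)$ is positive for $s$ large.
By \eqref{RH}, for $s$ large the polynomial $p(z-\omega)$ is stable for every $\lambda\geq\lambda_1$ if $\tau<\gamma\kappa/\alpha$,
and for none if $\tau>\gamma\kappa/\alpha$. This gives the asymptotic formula.

Finally, let $\t_\star\mu<s_1<s_0<s_2$, and choose $\lambda\in\overline\sigma$ with $\omega_\star(s_0)=2\rr(\lambda,s_0)$.
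Lemma~\ref{QC} yields
$$\omega_\star(s_0)>2\min\{\rr(\lambda,s_1),\rr(\lambda,s_2)\}\geq\min\{\omega_\star(s_1),\omega_\star(s_2)\}.$$
Since $\omega_\star$ vanishes at both ends, it has a maximum. By the last inequality, the maximizer is unique, and
$\omega_\star$ is strictly monotone on each side of it.
\end{proof}

\subsection{The best possible rate}
It is shown in \cite{CLP} that the decay rate stays bounded as $\kappa\to\infty$.
When $A$ is unbounded, as in \eqref{concrete}, there is a sharp bound that depends only on the MGT parameters.

\begin{proposition}
\label{CAP}
Let $A$ be unbounded. For all $\kappa$ and $\eta$ with $\eta^2>\t_\star\mu$,
$$\omega_\star\leq\overline\omega=\frac{2(\gamma+\sqrt{\gamma\mu})}{\beta}.$$
If $\alpha,\beta,\gamma,\kappa$ are fixed and $\eta=\beta\sqrt\kappa/(\sqrt\gamma+\sqrt\mu)$, then
$\omega_\star\to\overline\omega$ as $\lambda_1\to\infty$.
\end{proposition}

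\begin{proof}
The roots $z_\pm$ of $p_\infty$ satisfy
$$\Big(z_++\frac\gamma\beta\Big)\Big(z_-+\frac\gamma\beta\Big)=\frac{p_\infty(-\gamma/\beta)}s=\frac{\gamma\mu}{\beta^2}.$$
So one of them lies within distance $\sqrt{\gamma\mu}/\beta$ of $-\gamma/\beta$, whence
$\omega_\star\leq2\rr(\infty,s)\leq\overline\omega$.
For the given $\eta$, we have $p_\infty(z)=s(z+\overline\omega/2)^2$.
Since $\t_\star\to0$ as $\lambda_1\to\infty$, the last claim follows from Theorem~\ref{RATE} and the continuity of $\rr$ at $\lambda=\infty$.
\end{proof}

\section{Comparison with Numerical Results}
\label{EXA}

\subsection{The scalar model}
The simulations in \cite{CLP} concern $H=\R$, $A=1$ and $(\alpha,\beta,\gamma)=(2,1,3)$, so that $\mu=1$.
The threshold plotted there is
$$\t_\star(\kappa)=\frac{\kappa^2+\nu_1^2}{\kappa(4+\nu_1^2)},\qquad
\nu_1^2=\frac{1-3\kappa+\sqrt{33\kappa^2-6\kappa+1}}{2\kappa}.$$
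For $\kappa=2$, we have $\t_\star=1/2$, against $\t=1$, and
$$p(z)=(z+2)\big(z^3+2z^2+(1+\eta^2)z+3\big).$$
The roots of the cubic add up to $-2$, so $\omega_\star\leq4/3$.
For $\eta^2=79/18$, the cubic equals $(z+\frac23)(z^2+\frac43z+\frac92)$, and the bound is attained.
Hence $\eta_\star=\sqrt{79/18}\approx2.095$. The numerical estimate in \cite{CLP} is $2.15$.

\subsection{The slowest mode}
In view of Lemma~\ref{MONO}, one might expect the minimum in Theorem~\ref{RATE} to be attained at $\lambda_1$ or at $\infty$.
This is false, even for a string. Let $\Omega=(0,\pi/2)$, whose eigenvalues are $4,16,36,\dots$, and let
$$\alpha=\gamma=2,\qquad\beta=\tfrac1{100},\qquad\kappa=1,\qquad\eta^2=\tfrac45.$$
Then, with exact decimals,
$$p(z-1)=\begin{cases}
z^4+2z^3+8.84z^2+6.08z+14.08&\text{if }\lambda=4,\\
z^4+14z^3+188.96z^2+20.24z+287.8&\text{if }\lambda=16.
\end{cases}$$
The first polynomial has $\h>0$. In particular $d(\lambda_1)>0$, and the system is exponentially stable.
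The second has $\h<0$. The roots of $p_\infty$ have real part $-161/160$. Therefore
$$\rr(16,\eta^2)<1<\min\{\rr(\lambda_1,\eta^2),\rr(\infty,\eta^2)\}.$$

\section*{Appendix:\\ Quadratic Integrals of a Stable Quartic}

\noindent
Formulas \eqref{INT} are classical in control theory (see \cite{AST}). For completeness, we derive them by multipliers.
Let $p$ be stable, and let $\psi$ be the solution to
$$\psi''''+a_1\psi'''+a_2\psi''+a_3\psi'+a_4\psi=0,\qquad\psi(0)=\psi'(0)=\psi''(0)=0,\quad\psi'''(0)=1.$$
For $j\leq3$, the Laplace transform of $\psi^{(j)}$ is $z^j/p(z)$, so that $I_j=\int_0^\infty|\psi^{(j)}|^2\,dt$.
We multiply the equation by $\psi$, $\psi'$, $\psi''$, $\psi'''$ in turn, and integrate by parts on $(0,\infty)$. This gives
\begin{align*}
I_2-a_2I_1+a_4I_0&=0,& -a_1I_2+a_3I_1&=0,\\
-I_3+a_2I_2-a_4I_1&=0,& a_1I_3-a_3I_2&=\tfrac12.
\end{align*}
The second and third identities yield $I_1=a_1I_2/a_3$ and $I_3=(a_2-a_1a_4/a_3)I_2$.
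The fourth then becomes $2a_1\h I_2=1$, and the first becomes $a_4I_0=(a_2-a_3/a_1)I_1$. These are the formulas in \eqref{INT}.

\begin{thebibliography}{99}

\bibitem{BUR}
M.S. Alves, C. Buriol, M.V. Ferreira, J.E. Mu\~noz Rivera, M. Sep\'ulveda, O. Vera,
\emph{Asymptotic behaviour for the vibrations modeled by the standard linear solid model with a thermal effect},
J. Math. Anal. Appl. \textbf{399} (2013), 472--479.

\bibitem{ABB}
F. Ammar Khodja, A. Bader, A. Benabdallah,
\emph{Dynamic stabilization of systems via decoupling techniques},
ESAIM Control Optim. Calc. Var. \textbf{4} (1999), 577--593.

\bibitem{AST}
K.J. \AA str\"om,
\emph{Introduction to stochastic control theory},
Academic Press, New York, 1970.

\bibitem{CDLP}
M. Conti, F. Dell'Oro, L. Liverani, V. Pata,
\emph{Spectral analysis and stability of the Moore-Gibson-Thompson-Fourier model},
J. Dynam. Differential Equations \textbf{36} (2024), 775--795.

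\bibitem{CLP}
M. Conti, L. Liverani, V. Pata,
\emph{The MGT-Fourier model in the supercritical case},
arXiv:2106.12402 (2021).

\bibitem{CPPQ}
M. Conti, V. Pata, M. Pellicer, R. Quintanilla,
\emph{On the analyticity of the MGT-viscoelastic plate with heat conduction},
J. Differential Equations \textbf{269} (2020), 7862--7880.

\bibitem{DAT}
R. Datko,
\emph{Extending a theorem of A.M. Liapunov to Hilbert space},
J. Math. Anal. Appl. \textbf{32} (1970), 610--616.

\bibitem{DP}
F. Dell'Oro, V. Pata,
\emph{On the Moore-Gibson-Thompson equation and its relation to linear viscoelasticity},
Appl. Math. Optim. \textbf{76} (2017), 641--655.

\bibitem{DP2}
F. Dell'Oro, V. Pata,
\emph{On the analyticity of the abstract MGT-Fourier system},
Meccanica \textbf{58} (2023).

\bibitem{GAN}
F.R. Gantmacher,
\emph{The theory of matrices, Vol.~2},
Chelsea, New York, 1959.

\bibitem{HL}
J. Hao, Z. Liu,
\emph{Stability of an abstract system of coupled hyperbolic and parabolic equations},
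Z. Angew. Math. Phys. \textbf{64} (2013), 1145--1159.

\bibitem{KLM}
B. Kaltenbacher, I. Lasiecka, R. Marchand,
\emph{Wellposedness and exponential decay rates for the Moore-Gibson-Thompson equation arising in high intensity ultrasound},
Control Cybernet. \textbf{40} (2011), 971--988.

\bibitem{KKO}
P. Kokotovi\'c, H.K. Khalil, J. O'Reilly,
\emph{Singular perturbation methods in control: analysis and design},
Academic Press, London, 1986.

\bibitem{MDT}
R. Marchand, T. McDevitt, R. Triggiani,
\emph{An abstract semigroup approach to the third-order Moore-Gibson-Thompson partial differential equation arising in
high-intensity ultrasound: structural decomposition, spectral analysis, exponential stability},
Math. Methods Appl. Sci. \textbf{35} (2012), 1896--1929.

\bibitem{MSS}
F.B.R. Mendes, F.M. Sobrado Su\'arez, S.R.W. Sanguino Bejarano,
\emph{Stability and regularity the MGT-Fourier model with fractional coupling},
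arXiv:2210.12570 (2022).

\bibitem{PS}
M. Pellicer, J. Sol\`a-Morales,
\emph{Optimal scalar products in the Moore-Gibson-Thompson equation},
Evol. Equ. Control Theory \textbf{8} (2019), 203--220.

\end{thebibliography}
\end{document}
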